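\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\lra}{\longrightarrow}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\numberwithin{equation}{section}

\title{Stable Ulrich bundles on polarized del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

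\begin{document}

\begin{abstract}
Casanellas and Hartshorne determined the first Chern classes of Ulrich bundles, and of stable Ulrich bundles, on a nonsingular cubic surface in $\PP^3$. We solve both problems in all ranks for del Pezzo surfaces of every degree, with any very ample polarization of positive sectional genus. An Ulrich bundle of rank $r\geq 2$ with $c_1=D$ exists exactly when $D/r$ lies in an explicit polytope defined by the rational curves on the surface. The existence of a stable one is decided by the vertices of this polytope, and the corresponding moduli space is smooth and irreducible of the expected dimension.
\end{abstract}

\maketitle

\section{Introduction}

A vector bundle $\EE$ on a nonsingular surface with a very ample divisor $H$ is \emph{Ulrich} if $\EE(-H)$ and $\EE(-2H)$ have no cohomology \cite{ESW}. Every Ulrich bundle is an iterated extension of stable ones, so one would like to know which ranks and Chern classes occur, and which of them occur for stable bundles. For the cubic surface in $\PP^3$ this was done by Casanellas and Hartshorne \cite{CH}. A divisor $D$ of degree $3r$ is the first Chern class of an Ulrich bundle of rank $r\geq2$ when $0\leq D.L\leq 2r$ for all lines $L$. Apart from one series of exceptions, the bundle can be chosen stable when also $D.T\geq 2r$ for all twisted cubics $T$. They expected a generalization to the other del Pezzo surfaces.

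For anticanonical embeddings, Ulrich line bundles were classified in \cite{PT} and stable Ulrich bundles of rank two in \cite{Ca1}. Bundles with $c_1=rH$ were constructed in \cite{MP}. Coskun, Kulkarni and Mustopa \cite{CKM} showed that $D$ occurs exactly when a kernel bundle on a general curve of $|D|$ has a theta divisor, a condition which is not numerical. For arbitrary polarizations, existence is understood on the plane \cite{CG1,CM} and on Hirzebruch surfaces \cite{An}. See \cite{Ca2,CG2,CFK} for further constructions on rational surfaces. The cohomology of a general sheaf on a del Pezzo surface of degree at least $4$ was computed by Levine and Zhang \cite{LZ}, following Coskun and Huizenga \cite{CoH}.

In this paper we answer both questions numerically for all degrees and polarizations. Let $X$ be a nonsingular del Pezzo surface with canonical class $K$ and $d=K^2$, embedded in $\PP^N$ by a complete linear system $|H|$. We assume that the sectional genus $g$ is positive. This leaves out only surfaces of minimal degree, whose Ulrich bundles are well known \cite{An,CG1,FM}. By a \emph{rational curve} we always mean a nonsingular irreducible one. Let $P$ be the set of $\la\in\Pic X\otimes\RR$ with $\la.H=N$ such that both $x=\la$ and $x=H-K-\la$ satisfy the following conditions.
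\begin{itemize}
\item[(P1)] $x.C\geq C^2+1$ for each rational curve $C\subset X$ contained in a hyperplane. If $d\geq4$, we require this only when $C^2\leq 1$.
\item[(P2)] If $d\leq2$, then $-K.x\geq1$, and $x.(K+C)\geq-1$ for each rational curve $C\subset X$ with $C.H>N$.
\end{itemize}

\begin{teo}\label{mainA}{\rm (Theorem \ref{exist})}
The set $P$ is a rational polytope. For $r\geq2$ and $D\in\Pic X$, there is an Ulrich bundle of rank $r$ with $c_1=D$ if and only if $\la=D/r-H-K$ lies in $P$. These bundles form an irreducible family.
\end{teo}

To state the result on stability, put
$$\pr{a}{b}=-K.b-1-a.b .$$
The \emph{graph} of a face of $P$ has the same vertices as the face, with an arrow $w\to w'$ whenever $\pr{w}{w'}<0$. It is \emph{strongly connected} if each vertex can be reached from each other one along arrows.

\begin{teo}\label{mainB}{\rm (see Section \ref{secstable})}
Let $r\geq2$ and suppose that $\la=D/r-H-K$ lies in $P$. There is a stable Ulrich bundle of rank $r$ with $c_1=D$ if and only if either $\la$ is a vertex of $P$ with $r^2\pr{\la}{\la}=1$, or the following three conditions hold:
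\begin{itemize}
\item[(i)] $\pr{\la}{w}\leq0$ and $\pr{w}{\la}\leq0$ for all vertices $w$ of $P$;
\item[(ii)] if $\pr{\la}{\la}=0$, then $(r,D)$ is primitive in $\ZZ\oplus\Pic X$;
\item[(iii)] if $\pr{\la}{\la}<0$, then the graph of the smallest face containing $\la$ is strongly connected.
\end{itemize}
When they exist, these stable Ulrich bundles have a smooth irreducible moduli space of dimension $1-r^2\pr{\la}{\la}$.
\end{teo}

In the anticanonical embedding the answer is as simple as on the cubic surface. The case $d=3$ of the next statement gives back the criteria of \cite{CH}.

\begin{cor}\label{anti}
Let $H=-K$, so that $3\leq d\leq9$, and let $r\geq2$. An Ulrich bundle of rank $r$ with $c_1=D$ exists if and only if $D.H=dr$ and
$$r(k-1)\leq D.C\leq r(k+1)$$
for all rational curves $C$ of degree $k\leq\min(3,d-1)$. A stable one exists if and only if, in addition, $D.T\geq(d-1)r$ for all rational normal curves $T\subset X$ of degree $d$, and $(r,D)$ is primitive in case $D^2=(d-1)r^2$. The moduli space then has dimension $D^2-(d-1)r^2+1$.
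\end{cor}

For other polarizations the extra conditions are needed. Examples \ref{exP2}, \ref{exrigid} and \ref{exgraph} show that (P2) cannot be dropped, that rigid stable Ulrich bundles need not be line bundles, and that (iii) does not follow from (i).

In Section 2 we separate the Ulrich condition into two halves, exchanged by duality. Bundles satisfying one half are easy to construct. The difficulty is that the bundles obtained from the two halves may lie in different components of the stack of bundles. In Section 3 we decompose a general bundle of either kind into stable summands, and show that the two components agree if the slopes of the summands are close together. In Section 4 we verify this near suitable points of $P$ and reach the rest of $P$ by convexity. Section 5 treats stability.

Several of the methods have earlier sources. The decomposition in Section 3 is modeled on results of Kuleshov and Orlov \cite{KO} for rigid sheaves and of Dr\'ezet \cite{Dr} for the plane. The connectedness argument is Mukai's, in the form given in \cite{KLS}. Theorem \ref{mainB} is analogous to the description of the dimension vectors of simple representations of a quiver by Le Bruyn and Procesi \cite{LP}.

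The ground field $k$ is algebraically closed. Its characteristic is arbitrary if $d\geq3$ and is zero if $d\leq2$.

\section{Generalities on Ulrich bundles on del Pezzo surfaces}

In this section we introduce admissible bundles and prove that (P1) and (P2) are necessary. We also record two consequences of the Hodge index theorem.

We use the following standard facts (see \cite{De} and \cite[Ch.~8]{Do}). The rank of $\Pic X$ is $n+1$, where $n=9-d$. There is a nonsingular curve $A\in|-K|$, of genus one. The nef and effective cones are rational polyhedral. A nonzero nef divisor has no fixed component, and its general member is nonsingular. This member is connected if the divisor is big. Otherwise the divisor is a multiple of a \emph{conic class} $F$, the class of a rational curve with $F^2=0$. The Zariski decomposition of an effective class has the form $M+\sum t_iE_i$, where $M$ is nef and the $E_i$ are disjoint $(-1)$-curves with $M.E_i=0$. Finally $N=g-1-K.H$, and $H+K$ is effective because $g\geq1$. It is nonnegative on $(-1)$-curves, hence nef.

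It is convenient to twist. We call $V$ a \emph{U-bundle} if $V(H+K)$ is Ulrich, and we put $V^*=V^\vee(H-K)$. By Serre duality, $V$ is a U-bundle if and only if $V(K)$ and $V^*(K)$ have no cohomology. By \cite[Theorem 2.9]{CH}, U-bundles are semistable for $H$, the stable ones are slope-stable, and a saturated subsheaf of the same slope is a U-bundle, as is its quotient.

By a \emph{class} we mean an element $v$ of the Grothendieck group of $X$ with $\chi(v(K))=0$. Classes correspond bijectively to pairs $(\rk v,c_1(v))\in\ZZ\oplus\Pic X$. The \emph{total slope} of $v$ is $\la=c_1(v)/\rk v$. We write
$$e(\la)=-K.\la-1,\qquad q(\la)=\pr{\la}{\la}=e(\la)-\la^2 .$$
For classes $v,v'$ of ranks $r,r'$ and total slopes $\la,\la'$, Riemann--Roch gives
\begin{equation}\label{RR}
\chi(v,v')=rr'\pr{\la}{\la'}=rr'\big(e(\la')-\la.\la'\big).
\end{equation}
The element $v^*$ is again a class exactly when $\la$ lies in the $n$-dimensional affine space $\Lambda=\{\la.H=N\}$. Its total slope is then $\la^*=H-K-\la$, and $\pr{a^*}{b^*}=\pr{b}{a}$ for $a,b\in\Lambda$. For a rational curve $C$ we have $e(C)=C^2+1$ and $q(C)=1$. We call $C$ \emph{normal} if it has degree $N$ and spans $\PP^N$. A rational curve that is not normal lies in a hyperplane or has degree greater than $N$.

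\begin{defi}
A vector bundle $V$ is \emph{admissible} if it is generically generated by global sections, $H^1(V)=0$, and $V(K)$ has no cohomology.
\end{defi}

\begin{lema}\label{adm}
\begin{itemize}
\item[(a)] Admissibility is an open condition, preserved by extensions and direct summands. If $V,W$ are admissible, then $\Ext^2(V,W)=0$, and the total slope of $V$ is effective with $e\geq0$.
\item[(b)] The admissible line bundles are the $\OO(C)$ with $C$ a rational curve. Such a bundle is a U-bundle if and only if $C$ is normal.
\item[(c)] $V$ is a U-bundle if and only if $V$ and $V^*$ are admissible. In that case its total slope has $e\geq d-1$.
\item[(d)] If $S$ is admissible and slope-stable for some polarization, then $c_1(S)$ is nef, or $S=\OO(E)$ for a $(-1)$-curve $E$.
\end{itemize}
\end{lema}

\begin{proof}
(a) The group $H^2(V)$ is a quotient of $H^2(V(K))=0$. So $h^0(V)=\chi(V)=(e+1)\rk V$, which gives openness and $e\geq0$. The group $\Ext^2(V,W)$ is dual to $\Hom(W,V(K))$, which is zero because $W$ is generically generated and $H^0(V(K))=0$. The rest is clear.

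(b) For a rational curve $C$ we have $H^*(\OO(-C))=0$ and $H^1(\OO(C))=H^1(\OO_C(C))=0$. Conversely, if $\OO(C)$ is admissible, then every member of $|C|$ is connected with $\chi(\OO_C)=1$. By the Zariski decomposition, either $C$ is nef, or $C=tE$ and then $t=1$. So the general member is a rational curve. Finally, $\OO(H-C)$ has no cohomology exactly when $H^0(\OO_X(H))\to H^0(\OO_C(H))$ is bijective.

(c) Let $V$ be a U-bundle. Since $H^2(V(K-H))=0$ and $H+K$ is effective, $H^2(V(2K))=0$. Hence $H^1(V(K)|_A)=0$, and all quotient bundles of $V|_A$ have slope at least $d\geq1$. In particular $e\geq d-1$. Moreover $H^1(V|_A)=0$, and $H^1(V|_A(-p))=0$ for a general $p\in A$. As $H^i(V)=H^i(V|_A)$, we see that $H^1(V)=0$ and that $V$ is generated at $p$. The same applies to $V^*$. The converse is immediate.

(d) If $c_1(S).E<0$, then $\chi(S,\OO(E))$ and $\chi(\OO(E),S)$ are positive by (\ref{RR}). By (a) there are nonzero maps in both directions, so $S\cong\OO(E)$.
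\end{proof}

The next construction is the one used in \cite{CKM} for $H=-K$.

\begin{lema}\label{LM}
Let $v$ be a class of rank $r\geq2$ whose total slope $\la$ is nef with $e(\la)\geq0$. Assume that $\la^2>0$ or that $\la=F/2$ for a conic class $F$. (This is automatic if $q(\la)\leq0$.) Then there is an admissible bundle of class $v$.
\end{lema}

\begin{proof}
If $q(\la)\leq0$ and $\la^2=0$, then $e(\la)=0$, so $\la=F/2$. When $\la=F/2$ the rank is even, and by taking direct sums we may assume $r=2$. So in all cases $|r\la|$ contains a nonsingular connected curve, of genus $p$ say. A general line bundle $\LL$ of degree $p-1+r$ on it is nonspecial and globally generated. Let $V^\vee$ be the kernel of $H^0(\LL)\otimes\OO_X\to\LL$. It has no cohomology, so neither does $V(K)$. Dualizing gives
$$0\lra\OO_X^r\lra V\lra\LL^{-1}(r\la)\lra0 .$$
The last term is a general line bundle of degree $p-1+re(\la)\geq p-1$ on the curve. Hence $H^1(V)=0$.
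\end{proof}

\begin{prop}\label{nec}
Let $\la$ be the total slope of a U-bundle $V$, and let $C$ be a rational curve. If $C$ lies in a hyperplane, then $\pr{\la}{C}\leq0$. If $C.H>N$, then $\pr{C}{\la}\leq0$. In particular $\la\in P$.
\end{prop}

\begin{proof}
In the first case $\Hom(V,\OO(C))\subset\Hom(V,\OO(H))=H^0(V^*(K))=0$. In the second, $\Hom(\OO(C),V)=0$ by semistability. The groups $\Ext^2$ vanish by Lemma \ref{adm}, so (\ref{RR}) gives both inequalities. Together with $e(\la)\geq0$ they give (P1) and (P2) for $x=\la$. For $x=\la^*$ use $V^*$.
\end{proof}

For $b\in\Pic X\otimes\RR$ with $e(b)\geq0$, put $\gamma(b)=0$ if $q(b)\leq0$, and
$$\gamma(b)=\frac{q(b)e(b)}{e(b)-q(b)}\qquad\text{if } 0<q(b)<e(b).$$
This number increases with $q(b)$ and decreases with $e(b)$.

\begin{lema}\label{hodge}
Let $a,b\in\Pic X\otimes\RR$ with $e(a)\geq e(b)\geq0$.
\begin{itemize}
\item[(a)] If $\pr{a}{b}=0$ and $\gamma(b)$ is defined, then $e(a)-e(b)\leq q(a)+\gamma(b)$.
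\item[(b)] If $q(a),q(b)\leq0$, then $\pr{a}{b}\leq-\sqrt{q(a)q(b)}$, with equality only if $a=b$.
\end{itemize}
\end{lema}

\begin{proof}
(a) We have $a.b=e(b)$. If $b^2>0$, the Hodge index theorem gives $e(a)-q(a)\leq e(b)^2/(e(b)-q(b))$, and the claim follows. Otherwise $e(b)=q(b)=0$. Then $b^2=a.b=0$, so $a^2\leq0$, that is, $e(a)\leq q(a)$.

(b) Both classes lie in the closure of the positive cone. The Hodge index theorem and the Cauchy--Schwarz inequality give
$$a.b\geq\sqrt{a^2b^2}\geq\sqrt{e(a)e(b)}+\sqrt{q(a)q(b)}\geq e(b)+\sqrt{q(a)q(b)} .$$
Suppose equality holds. Then $a$ and $b$ are proportional, so it is enough to see that $e(a)=e(b)$. If not, the last step forces $e(b)=0$ and the middle one forces $q(b)=0$. Then $b^2=0<a^2$, which is impossible.
\end{proof}

\section{Decomposition of general admissible bundles}

The goal of this section is Corollary \ref{criterion}, which produces a U-bundle from two admissible bundles. Here we use slope stability with respect to $-K$. We call it \emph{$K$-stability}, and write $\mu$ for the corresponding slope, so that $\mu=e+1$. A $K$-stable bundle $S$ has $\Ext^2(S,S)=0$, hence $\chi(S,S)\leq1$. It is \emph{exceptional} if equality holds.

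We recall the deformation theory of filtered sheaves (\cite[\S1]{DL}, \cite[\S2.A]{HL}). Consider a filtration with successive factors $V_1,\dots,V_m$, where $V_1$ is the subsheaf, and assume $\Ext^2(V_j,V_i)=0$ for $i\leq j$. At this point the stack of filtered sheaves is smooth of dimension $-\sum_{i\leq j}\chi(V_j,V_i)$, and its map to the product of the stacks of the factors is smooth. The stack of admissible bundles is smooth of dimension $-\chi(V,V)$ at $V$. Comparing dimensions gives the following statement for any bounded open family of such filtered sheaves.

\begin{itemize}
\item[($\dagger$)] If $V$ is a general admissible bundle in its component, then its filtrations in this family form a scheme of dimension $\sum_{i<j}\chi(V_i,V_j)$ at each point. When this number is zero, $(V_1,\dots,V_m)$ avoids any nowhere dense closed substack chosen in advance.
\end{itemize}
We apply this to Harder--Narasimhan filtrations, and to filtrations of semistable bundles by saturated subsheaves of the same slope. In both cases only finitely many numerical types occur in a bounded family of bundles.

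\begin{lema}\label{restr}
A general deformation of a $K$-semistable torsion-free sheaf restricts to a semistable vector bundle on $A$.
\end{lema}

\begin{proof}
The factors of a Jordan--H\"older filtration deform independently, so it is enough to treat a $K$-stable sheaf $S$. In the exact sequence
$$\Ext^1_X(S,S)\lra\Ext^1_A(S|_A,S|_A)\lra\Ext^2_X(S,S(K))=k,$$
the first map lands in the kernel of the trace, which has codimension one. So it maps onto that kernel. Thus restriction is a smooth morphism to the stack of sheaves on $A$ with fixed determinant, and semistable bundles are dense in that stack because $A$ has genus one.
\end{proof}

We say that an admissible bundle is \emph{split} if it is a direct sum $\bigoplus S_i$ of $K$-stable bundles with $\Ext^1(S_i,S_j)=0$ for $i\neq j$. The $S_i$ are its \emph{summands}.

\begin{prop}\label{split}
Split bundles are dense among admissible bundles.
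\end{prop}

\begin{proof}
Let $V$ be general. If $V=V'\oplus V''$, then $\Ext^1(V',V'')=\Ext^1(V'',V')=0$, since a nonsplit extension would be a generization with fewer endomorphisms. In this case we conclude by induction on the rank. So assume that $V$ is indecomposable. We show that it is $K$-stable.

\emph{Step 1: $V$ is $K$-semistable.} Let $V_1,\dots,V_m$ be its Harder--Narasimhan factors. By ($\dagger$) and Lemma \ref{restr}, we have $\sum_{i<j}\chi(V_i,V_j)=0$ and each $V_i|_A$ is a semistable bundle. A filtered locally free resolution of $V$ defines complexes $\mathfrak n\subset\mathfrak p\subset R\mathcal{E}nd(V)$. Their graded pieces are the $R\mathcal{H}om(V_j,V_i)$, with $i<j$ for $\mathfrak n$ and $i\leq j$ for $\mathfrak p$, and $R\mathcal{E}nd(V)/\mathfrak p=\mathfrak n^\vee$.

Now $H^0(\mathfrak n^\vee)=0$ by the ordering of the slopes, $H^2(\mathfrak n^\vee)$ is a quotient of $\Ext^2(V,V)=0$, and $\chi(\mathfrak n^\vee)=0$. So $\mathfrak n^\vee$ has no cohomology, and by duality neither has $\mathfrak n(K)$. Therefore $H^1(\mathfrak n)=H^1(\mathfrak n|_A)$. This group is zero, because $\Ext^1_A(V_j|_A,V_i|_A)$ is dual to $\Hom(V_i|_A,V_j|_A)=0$ for $i<j$. Hence $H^0(\mathfrak p)\to\bigoplus\End(V_i)$ is onto, and some endomorphism of $V$ acts by distinct scalars on the $V_i$. As $V$ is indecomposable, $m=1$.

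\emph{Step 2: $V$ is $K$-stable.} Between $K$-semistable sheaves of equal slope, $\Ext^2$ vanishes and $\chi$ is symmetric. Suppose that $S\subsetneq V$ is a saturated $K$-stable subsheaf of slope $\mu(V)$. It is locally free. By ($\dagger$) we have $\chi(V/S,S)=\chi(S,V/S)\geq0$. Since $\Ext^1(V/S,S)\neq0$, there is a nonzero map $V\to S$.

Every nonzero map $h:V\to S$ is surjective. Indeed, its image $I$ has finite colength, and its kernel $G$ is $K$-semistable of positive slope. So $H^1(I(K))=H^2(G(K))=0$, and $H^0(S(K))=0$ gives $I=S$. Every nonzero map $f:S\to V$ is injective with torsion-free cokernel, and $hf=0$ because $V$ is indecomposable. So each pair $(f,h)$, up to scalars, gives a different filtration of $V$ with factors $S,M,S$. By ($\dagger$), the filtrations of this numerical type have dimension $2\chi(S,M)+\chi(S,S)$.

If $\chi(S,S)=1$, the pairs $(f,h)$ already give dimension at least $2\chi(S,V)-2=2\chi(S,M)+2$, a contradiction. If $\chi(S,S)\leq0$, then $\chi(S,M)\leq0$, since a $K$-stable factor of $M$ that receives a nonzero map from $S$ is isomorphic to $S$. So the dimension is zero. But $S$ has nontrivial deformations, so by ($\dagger$) the first and last factors are not isomorphic. This is again a contradiction.
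\end{proof}

Let $S,S'$ be two summands of a split bundle. Then $\chi(S,S')\geq0$, with equality if $\mu(S)>\mu(S')$. By Lemma \ref{hodge}(b), all the non-exceptional summands have proportional classes.

Let $b$ be the total slope of an exceptional admissible bundle of rank $\rho\geq2$. Then $q(b)=1/\rho^2$, and $b$ is nef by Lemma \ref{adm}(d). So $e(b)\geq q(b)>0$, and hence $e(b)\geq1/\rho$. This gives $\gamma(b)\leq1/(\rho^2-\rho)$. If $\rho=2$, then $(2b)^2=4e(b)-1$ is odd, so $K.(2b)$ is odd and $e(b)\in\frac12+\ZZ$. Thus for every summand of rank at least two, with total slope $b$,
\begin{equation}\label{gam}
\gamma(b)\leq\tfrac3{10},\quad\text{unless it is exceptional of rank $2$ and }e(b)=\gamma(b)=\tfrac12 .
\end{equation}
In the latter case $L=2b$ is nef with $L^2=1$ and $K.L=-3$, so it is the class of a rational curve.

\begin{lema}\label{spread}
There is a constant $\sigma<d/2$ such that, in any split bundle, the slopes of two summands of rank at least two differ by at most $\sigma$.
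\end{lema}

\begin{proof}
Let $a,b$ be their total slopes, with $t=e(a)-e(b)>0$. By Lemma \ref{hodge}(a), $t\leq q(a)+\gamma(b)\leq\frac34$. This suffices if $d\geq2$, so let $d=1$. If the second summand is not exceptional of rank two, then $t\leq\frac14+\frac16$. If it is, then the first is not, as $t$ is not an integer, and so $q(a)\leq\frac19$. Then $t\leq\frac19+\frac3{10}$ unless $e(b)=\frac12$.

In the remaining case put $L=2b$, so that $a.L=1$. The classes $a-L$ and $K+3L$ lie in the negative definite space $L^\perp$. Their squares are $e(a)-q(a)-1$ and $-8$, and their product is $2-e(a)$. The Cauchy--Schwarz inequality gives $(e(a)+2)^2\leq8+8q(a)\leq\frac{80}9$. Hence $t<0.49$.
\end{proof}

\begin{lema}\label{mukai}
Let $V_0$ be a split bundle with no exceptional summand. Let $W_0$ be a bundle of the same class which is a direct sum of $K$-stable bundles with proportional Chern characters. Then $V_0$ and $W_0$ belong to one irreducible family.
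\end{lema}

\begin{proof}
Write $[V_0]=jw$ with $w$ primitive, and let $S$ be a summand of $V_0$. We first find a $K$-stable sheaf $G_0$ of class $w$. If $w$ has rank one, then $\chi(w,w)\leq0$ shows that it is the class of a twisted ideal sheaf of points. Otherwise Lemmas \ref{adm}(d) and \ref{LM} and Proposition \ref{split} give a split bundle $G_0$ of class $w$. An exceptional summand $S'$ of $G_0$ would have $\chi(S',w)>0$ and $\chi(w,S')>0$. It would then map to $S$ and receive a map from $S$, which is impossible. So the summands of $G_0$ have proportional classes, and there is only one.

Choose a polarization $H'$ close to the ray of $-K$ for which $G_0$ and the summands of $V_0$ and $W_0$ remain slope-stable, and which lies on no wall for $w,2w,\dots,jw$ \cite[\S4.C]{HL}. Let $M_i$ be the moduli space of $H'$-semistable sheaves of class $iw$, for $i\leq j$. Their stable factors have classes in $\ZZ w$, and $\Ext^2$ vanishes between any two of them. The corresponding stacks are smooth, so it suffices to prove that $M_j$ is connected.

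We follow \cite[\S4]{KLS}. Suppose that a connected component $Y$ of $M_i$ consists of stable sheaves. It is nonsingular and projective of dimension $m=1-\chi(iw,iw)\geq1$. There is a Severi--Brauer scheme $p:\widetilde Y\to Y$ that carries a family $\mathcal U$ of these sheaves. For $G$ semistable of class $iw$, the complex on $\widetilde Y$ with fibers $R\Hom(G,\mathcal U_y)$ is represented by a map of bundles $B_0\to B_1$ with $\rk B_1-\rk B_0=m-1$. This map fails to be injective exactly on $p^{-1}[G]$, which is empty or has the expected codimension $m$. By Porteous' formula, $c_m(B_1-B_0)$ is numerically nonzero if and only if $[G]\in Y$. But its numerical class does not depend on $G$. Hence $Y=M_i$.

In particular $M_1$ is connected. For $i\geq2$, the space $M_i$ contains $G_0^{\oplus i}$, so no component consists of stable sheaves only. Each component therefore contains a direct sum of sheaves of smaller classes, and by induction it contains $G_0^{\oplus i}$.
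\end{proof}

\begin{prop}\label{compare}
Let $V$ and $W$ be bundles of the same class, where $V$ is split and one of $W$, $W^*$ is split. Assume that for each summand $S$ of $V$ and each summand $S'$ of $W$, either $S$ and $S'$ are admissible, or $S^*$ and $S'^*$ are admissible, or $|\mu(S)-\mu(S')|<d$. Then $V$ and $W$ belong to one irreducible family.
\end{prop}

\begin{proof}
In each of the three cases $\Ext^2(S,S')=\Ext^2(S',S)=0$. After cancelling, we may assume that $V$ and $W$ have no exceptional summand in common. Let $V_0$ and $W_0$ be the sums of their non-exceptional summands. By Lemma \ref{mukai} it is enough to show that no exceptional summand is left.

An exceptional summand $S$ of $V$ has $\chi(S,W)=\chi(S,V)>0$, and likewise $\chi(W,S)>0$. So it maps to a summand of $W$, necessarily of larger slope, and it receives a map from one of smaller slope. The same holds with $V$ and $W$ exchanged. So if any exceptional summand is left, the largest and the smallest slope in $V\oplus W$ are different and belong to $V_0$ and $W_0$. The rest of the argument is symmetric, so say that $\mu(V_0)>\mu(S)>\mu(W_0)$ for all exceptional summands $S$ of $V\oplus W$. Then
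\begin{align*}
\chi(V_0,V_0)&=\chi(V_0,V)=\chi(V_0,W)\leq\chi(V_0,W_0),\\
\chi(W_0,W_0)&=\chi(W,W_0)=\chi(V,W_0)\leq\chi(V_0,W_0).
\end{align*}
The two numbers on the left are at most zero, so
\begin{equation}\label{wrong}
\chi(V_0,W_0)\geq-\sqrt{\chi(V_0,V_0)\,\chi(W_0,W_0)} .
\end{equation}
Apply the hypothesis to a summand of $V_0$ and a summand of $W_0$. In the first case (\ref{wrong}) contradicts Lemma \ref{hodge}(b). In the second it does so too, because $\chi(V_0,W_0)=\chi(W_0^*,V_0^*)$. In the third, let $r,s$ be the ranks of $V_0,W_0$, let $\delta$ be the difference of their total slopes, and let $t=-K.\delta$. Then $0<t<d$, so $\delta^2\leq t^2/d<t$. Riemann--Roch gives
$$\frac{2\chi(V_0,W_0)}{rs}=\frac{\chi(V_0,V_0)}{r^2}+\frac{\chi(W_0,W_0)}{s^2}+\delta^2-t ,$$
which contradicts (\ref{wrong}) by the inequality of arithmetic and geometric means.
\end{proof}

\begin{cor}\label{irred}
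The stack of admissible bundles of a given class is irreducible or empty. So is its open substack of U-bundles.
\end{cor}

\begin{proof}
The stack is smooth and each component contains a split bundle. Apply Proposition \ref{compare}.
\end{proof}

We call a split bundle $V$ \emph{balanced} if each summand $S$ is a U-bundle or satisfies $|\mu(S)-\mu(V)|<d/2$.

\begin{cor}\label{criterion}
Let $v$ be a class with total slope in $\Lambda$. If there are balanced bundles of classes $v$ and $v^*$, then there is a U-bundle of class $v$.
\end{cor}

\begin{proof}
Call these bundles $V$ and $W^*$. Proposition \ref{compare} applies to $V$ and $W$. For a general member $G$ of the resulting family, both $G$ and $G^*$ are admissible.
\end{proof}

\section{Existence of Ulrich bundles on del Pezzo surfaces}

In this section we prove Theorem \ref{mainA}. We first show that the total slopes of U-bundles are dense in $P$, and then obtain each individual class by induction on the rank.

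Let $U\subset P$ be the closure of the set of total slopes of U-bundles. It is convex and invariant under $*$. If $S,S'$ are stable U-bundles, then $\chi(S,S)\leq1$, and $\chi(S,S')\leq0$ unless $S\cong S'$. The function $q$ on $\Lambda$ has positive definite quadratic part. Hence $U$ is compact, $q\leq1$ on $U$, and each extreme point of $U$ is a limit of total slopes of stable U-bundles.

On the effective cone, finitely many of the inequalities (P1) and (P2) imply all the others. Indeed, (P1) involves finitely many classes. So do the $(-1)$-curves in (P2). The remaining curves in (P2) lie in the finitely generated monoid of nef divisors, and only the minimal ones are needed. These are finite in number by Dickson's lemma.

All the inequalities are strict at the ample class $\la_c=(H-K)/2$. For (P1), this follows from
\begin{equation}\label{center}
\pr{\la_c}{b}=-1-\tfrac12(H+K).b<0\qquad\text{for all effective }b.
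\end{equation}
For (P2), note that $-K.H=A.H\geq3$, so that $0<2e(\la_c)=-K.H+d-2\leq N<2\la_c.C$. Thus $\la_c$ lies in the interior $P^\circ$ of $P$ in $\Lambda$, and all the inequalities are strict on $P^\circ$.

For a rational curve $C$ put
$$m_C(\la)=\min\{\pr{C}{\la},\pr{\la}{C}\}=\min\{e(\la),e(C)\}-\la.C .$$
If $\OO(C)$ occurs $j\geq1$ times in a split bundle of rank $r$ and total slope $\la$, then
\begin{equation}\label{mult}
0<j/r\leq m_C(\la).
\end{equation}
Call $C$ \emph{omitted} if it is not normal and occurs in neither (P1) nor (P2). There are no omitted curves if $d\leq2$. If $\la\in P$, then (\ref{mult}) forces $C$ to be normal or omitted.

\begin{lema}\label{omit}
Let $\la_0\in U$, and assume $q(\la_0)\leq\frac14$ if $d\leq5$. If $C$ is omitted and $m_C(\la_0)=0$, then $|e(C)-e(\la_0)|<d/2$.
\end{lema}

\begin{proof}
We have $d\geq3$ and $e(\la_0)\geq d-1$, and we use Lemma \ref{hodge}(a). If $e(C)\geq e(\la_0)$, the difference is at most $1+\gamma(\la_0)$. This is at most $\frac97$ for $d\leq5$ and at most $\frac94$ for $d\geq6$.

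If $e(C)<e(\la_0)$, then $\pr{C}{\la_0}>0$, so $C.H\leq N$ by Proposition \ref{nec}. Thus $C$ lies in a hyperplane. Since it is omitted, $d\geq4$ and $C^2\geq2$. The difference is at most $q(\la_0)+\gamma(C)\leq q(\la_0)+\frac32<d/2$.
\end{proof}

We say that $\la_0\in U$ is \emph{regular} if $q(\la_0)\leq\frac14$ and $m_T(\la_0)\leq0$ for all normal curves $T$. This condition is closed and invariant under $*$. It holds for the total slope of any stable U-bundle of rank at least two. By Proposition \ref{nec}, a regular point has $m_C(\la_0)\leq0$ for all rational curves $C$. Taking $(-1)$-curves, we see that $\la_0$ is nef. If moreover $\la_0^2=0$, then $\la_0$ is a multiple of a conic class $F$, and $m_F(\la_0)\leq0$ gives $\la_0=F/2$.

\begin{lema}\label{regular}
Let $\la_0$ be regular. Every split bundle whose total slope $\la$ lies in $P$ and is close enough to $\la_0$ is balanced.
\end{lema}

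\begin{proof}
Only finitely many line bundles $\OO(C)$ can occur as summands for $\la$ near $\la_0$. This is clear for normal curves. If there are omitted curves, then $d\geq3$, so $\la_0$ is big, and the inequality $\la.C<e(\la)$ from (\ref{mult}) bounds the degree of $C$.

After shrinking the neighborhood, only curves with $m_C(\la_0)=0$ occur. By Lemma \ref{omit} their line bundles are U-bundles or have slope at distance less than $d/2$ from that of the bundle. By (\ref{mult}), their share of the rank tends to zero as $\la\to\la_0$. So the slope of the sum of the other summands differs arbitrarily little from the slope of the bundle, and Lemma \ref{spread} finishes the proof.
\end{proof}

\begin{lema}\label{nearby}
Let $\la_0\in U$ be nef, with $\la_0^2>0$ or $\la_0=F/2$. Every rational point $\la\in P^\circ$ close enough to $\la_0$ is the total slope of an admissible bundle.
\end{lema}

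\begin{proof}
We have $e(\la)>0$, by (P2) if $d\leq2$ and by continuity otherwise. Also $\la$ is big. This is clear if $\la_0^2>0$. If $\la_0=F/2$, then $d=1$ and $F.H=2N$, so (P2) gives $\la.F\geq e(\la)>0$, and $\la$ is positive on the other extremal rays of the nef cone by continuity.

In the Zariski decomposition of $\la$ the coefficients $t_i=-\la.E_i$ are small. So $\la$ is a convex combination of the $E_i$ and a nef and big rational class $M$. As $e(E_i)=0$, we have $e(M)>0$. Now take a direct sum of copies of the $\OO(E_i)$ and of a bundle given by Lemma \ref{LM}.
\end{proof}

\begin{prop}\label{UP}
We have $U=P$.
\end{prop}

\begin{proof}
By Lemmas \ref{regular} and \ref{nearby}, Proposition \ref{split} and Corollary \ref{criterion}, $U$ contains all points of $P^\circ$ near any regular point.

By Lemma \ref{LM} there is a split bundle of total slope $\la_c=\la_c^*$. By (\ref{center}) it has no exceptional summand, so it is balanced. Hence $\la_c\in U$. By (\ref{center}) again $\la_c$ is regular, so it is an interior point of $U$.

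Suppose $U\neq P$. Then $\partial U\cap P^\circ$ is a nonempty open subset of the $(n-1)$-sphere $\partial U$. At any of its points choose a supporting affine function $\ell$, with $\ell\leq0$ on $U$, and let $\Phi=U\cap\{\ell=0\}$.

\emph{Step 1: the shape of $\Phi$.} Since $\ell$ takes positive values on the convex set $P^\circ$, it does so arbitrarily near each point of $\Phi$. So $\Phi$ contains no regular point. Its extreme points are therefore classes of normal curves $T_1,\dots,T_s$. If $\pr{T_i}{T_j}<0$ for some $i\neq j$, then $(T_i+T_j)/2$ is regular. Hence $\pr{T_i}{T_j}=\delta_{ij}$, and $\Phi$ is a simplex. Finitely many such simplices cover $\partial U\cap P^\circ$, so we can choose $\Phi$ with $s=n$.

Let $\la_0$ be its barycenter, so that $q(\la_0)=1/n$. As $\pr{T_i}{T_j}=\pr{T_j}{T_i}$, all the $e(T_i)$ equal the same integer $e_0\geq d-1$. Since $\Phi$ meets $P^\circ$, we have $e_0\geq1$ also when $d=1$. So the $T_i$ are nef, and $\la_0^2=e_0-1/n>0$. The simplex $\Phi^*$ has the same properties.

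\emph{Step 2: bundles beyond $\Phi$.} By Lemma \ref{nearby} there is a class $u$, with total slope in $P^\circ\cap\{\ell>0\}$, such that $u$ and $u^*$ are classes of admissible bundles. Start with an admissible bundle of class $u$. Form its universal extension with copies of the $\OO(T_i)$ as subbundle, and then the universal extension of the result with copies of the $\OO(T_i)$ as quotient. We get an admissible bundle $G$ of class $u+\sum j_i[\OO(T_i)]$ with
$$\Ext^1(G,\OO(T_i))=\Ext^1(\OO(T_i),G)=0\quad\text{for all }i.$$
By Proposition \ref{split} we may assume that $G$ is split. For large $j$, the bundle $V_j=G\oplus\bigoplus\OO(T_i)^{\oplus(j-j_i)}$ is split of class $v_j=u+j\sum[\OO(T_i)]$. Its total slope lies in $P^\circ\cap\{\ell>0\}$ and tends to $\la_0$.

We claim that $V_j$ is balanced for $j\gg0$. The same argument then applies to $u^*$ and $\Phi^*$. So Corollary \ref{criterion} gives a U-bundle of class $v_j$, which contradicts $\ell\leq0$ on $U$.

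\emph{Step 3: proof of the claim.} Let $S$ be a summand of $G$ that is not a U-bundle, with total slope $a$. We must show that $t=|e(a)-e_0|$ is less than $d/2$, and we may assume $t>0$. If $e(a)>e_0$, then $\pr{a}{T_i}=0$ for all $i$. If $e(a)<e_0$, then $\pr{T_i}{a}=0$ for all $i$. If $S=\OO(C)$, then $C$ is omitted and $m_C(\la_0)=0$, so Lemma \ref{omit} applies. Now let $\rk S\geq2$, and use Lemma \ref{hodge}(a).

If $e(a)>e_0$, then $t\leq\frac14+e_0/(ne_0-1)$. This is at most $\frac5{12}$ for $d\leq2$ and at most $\frac{17}{12}$ for $d\geq3$.

If $e(a)<e_0$, then $t\leq\frac1n+\gamma(a)$. By (\ref{gam}) this is less than $d/2$, unless $d=1$, $e(a)=\frac12$, and $L=2a$ is the class of a rational curve with $e(L)=2$. In that case $t\leq\frac58$, so $e_0=1$. Also $\pr{T_i}{a}=0$ gives $T_i.L=1$. Thus $\pr{T_i}{L}=1$ and $\pr{L}{T_i}=0$. The first equality shows that $L-T_i$ is effective, so $L.H>N$. The second then says that the inequality (P2) for $L$ is an equality on all of $\Phi$. This is impossible because $\Phi$ meets $P^\circ$.
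\end{proof}

\begin{teo}\label{exist}
The set $P$ is a rational polytope. A class $v$ of rank $r\geq2$ is the class of a U-bundle if and only if its total slope $\la$ lies in $P$. These U-bundles form an irreducible family.
\end{teo}

\begin{proof}
By Proposition \ref{UP}, $P$ is compact and consists of effective classes. So it is defined by finitely many rational inequalities. Necessity is Proposition \ref{nec}, and irreducibility is Corollary \ref{irred}. We prove existence by induction on $r$, including in the statement the classes of rank one with $\la\in P$ and $q(\la)>0$.

\emph{Case 1: $\chi(v,S)\leq0$ and $\chi(S,v)\leq0$ for all stable U-bundles $S$.} Since $\la\in U$, we get $q(\la)\leq0$. So $r\geq2$, and $\la$ and $\la^*$ are regular. Lemma \ref{LM} and Proposition \ref{split} give split bundles of classes $v$ and $v^*$. They are balanced by Lemma \ref{regular}, and Corollary \ref{criterion} applies.

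\emph{Case 2: one of these numbers is positive.} By duality we may assume $\chi(v,S)>0$. In any U-bundle $V$, the stable factor $S$ occurs at least $\chi(V,S)$ times. Passing to the limit, we find that $v-\chi(v,S)[S]$ lies in the cone over $U=P$. Hence so does $u=v-[S]$. If $u=0$, or if $u$ is the class of a U-bundle, we are done.

Otherwise, by induction, $u$ has rank one and $q=q(c_1(u))\leq0$. Put $M=c_1(u)+K$. Then $\chi(\OO(M))=(1-q)/2>0$ and $H^2(\OO(M))=0$. So $M$ is effective, of degree $M.H=g-1<N$. Let $s$ be the total slope of $S$. We have $\chi(u,S)\geq\chi(v,S)-1\geq0$, which by (\ref{RR}) means $M.s\leq-1$. By Lemma \ref{adm}(d), $S=\OO(E)$ for a $(-1)$-curve $E$, and $E$ is a component of $M$. This is impossible, since $E.H=N$.
\end{proof}

\begin{ex}\label{exP2}\textbf{Condition (P2) is needed.}
Let $d=1$ and $H=-3K$, so that $N=6$. Let $L$ be the pullback of a line under a birational morphism to $\PP^2$, and let $\la=2L/3$. Then $\la^*$ is the image of $\la$ under the Bertini involution, so both classes are nef. The only rational curves in hyperplanes are the $(-1)$-curves, because $-3K-F$ has anticanonical degree $1$ and square $-3$ for a conic class $F$. So (P1) holds. But $L.H=9$ and $\la.(K+L)=-\frac43$. Hence no U-bundle has total slope $\la$.
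\end{ex}

\section{Stable Ulrich bundles on del Pezzo surfaces}\label{secstable}

In this section we prove Theorem \ref{mainB}, specialize it to the anticanonical embedding, and give two examples. Stability now refers to $H$. By Theorem \ref{exist}, each vertex of $P$ is the total slope of a U-bundle, and hence of each of its stable factors.

\begin{lema}\label{sub}
Let $V_1,V_2$ be U-bundles with $\Ext^1(V_1,V_2)=0$. Then every U-bundle of class $[V_1]+[V_2]$ contains a U-bundle of class $[V_1]$.
\end{lema}

\begin{proof}
The subsheaf $V_1$ extends to all small deformations of $V_1\oplus V_2$. By Corollary \ref{irred} and the properness of the Quot scheme, every U-bundle of this class has a subsheaf of class $[V_1]$. That subsheaf has the same reduced Hilbert polynomial as the bundle, so it is saturated and is a U-bundle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
Let $v$ be the class of rank $r$ and total slope $\la$. The assertion on the moduli space follows from Lemma \ref{adm}(a), Corollary \ref{irred} and (\ref{RR}). Choose stable U-bundles $S_i$ whose total slopes are the vertices of the smallest face containing $\la$. There are positive integers $m,n_i$ with $mv=\sum n_i[S_i]$.

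\emph{Sufficiency.} If $\la$ is a vertex and $\chi(v,v)=1$, then $v$ is primitive. All stable factors of a U-bundle of class $v$ have total slope $\la$, so there is only one.

Now assume (i)--(iii). By (i), the functions $\chi(v,-)$ and $\chi(-,v)$ are nonpositive on all U-bundles. Suppose that the general U-bundle $V$ of class $v$ has a stable U-subbundle $S$ with quotient $Q\neq0$. By ($\dagger$) we have $\chi(S,Q)\geq0$, so $\chi(S,S)\leq\chi(S,v)\leq0$. Hence $\chi(S,-)$ is also nonpositive on all U-bundles, and $\chi(S,Q)=0$.

If $\chi(v,v)=0$, then (i) forces $\chi(S,v)=\chi(v,S)=0$. By Lemma \ref{hodge}(b), $S$ has total slope $\la$. This contradicts (ii).

Let $\chi(v,v)<0$. As $S$ is not rigid, it has a stable deformation $S'$ that is not a factor of $Q$. Then $\Ext^1(S',Q)=0$. By Lemma \ref{sub}, the bundle $\bigoplus S_i^{\oplus n_i}$ contains a U-bundle of class $m[S]$. So
$$m[S]=\sum x_in_i[S_i],\qquad m[Q]=\sum(1-x_i)n_i[S_i],\qquad 0\leq x_i\leq1 .$$
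Let $x=\min x_i$, so that $x<1$, and let $x_j=x$. From $\chi(S,Q)=0$ we get $\chi(S,S_j)=0$, that is,
$$0=\sum_i(x_i-x)n_i\,\chi(S_i,S_j)+xm\,\chi(v,S_j).$$
Every term is nonpositive, so every term vanishes. Thus no arrow goes from a vertex with $x_i>x$ to one with $x_j=x$. By (iii), all the $x_i$ are equal. Then $[S]=xv$ and $0=\chi(S,Q)=x(1-x)\chi(v,v)$, a contradiction.

\emph{Necessity.} Let $V$ be a stable U-bundle of class $v$. For any other stable U-bundle $S$ we have $\chi(V,S)\leq0$ and $\chi(S,V)\leq0$. If $\chi(v,v)>0$, then $\chi(v,v)=1$ and $V$ is one of the $S_i$, so $\la$ is a vertex. Otherwise (i) holds.

Suppose that $\chi(v,v)=0$ and $v=jw$, with $w$ primitive and $j\geq2$. A class of rank one has odd $\chi(w,w)$, so $\rk w\geq2$. By the first part there is a one-dimensional family of stable U-bundles of class $w$. Let $V_1$ be one of them and let $V_2$ be the sum of $j-1$ others. Then $\Ext^1(V_1,V_2)=0$, and Lemma \ref{sub} contradicts the stability of $V$. This proves (ii).

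Suppose finally that the graph is not strongly connected. Its vertices then fall into two nonempty sets with no arrow from the first to the second. This gives a decomposition $\bigoplus S_i^{\oplus n_i}=V_1\oplus V_2$ with $\Hom(V_1,V_2)=\Ext^1(V_1,V_2)=0$. By Lemma \ref{sub}, $V^{\oplus m}$ contains a U-bundle of class $[V_1]$. So $[V_1]$ and $[V_2]$ are positive multiples of $v$, and $\chi(v,v)=0$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{anti}]
Here $\la=D/r$ and $\la^*=2H-\la$, and a rational curve of degree $k$ has $C^2+1=k-1$. So the first assertion is Theorem \ref{mainA}. On $\Lambda$ the form $\pr{a}{b}=d-1-a.b$ is symmetric.

Let $S$ be a stable Ulrich bundle with $\chi(S,S)=1$. Then $\Ext^1(S,S(K))=0$ by duality, so $S|_A$ is simple. Its degree is divisible by its rank, so the rank is one \cite{At}. Thus the first alternative in Theorem \ref{mainB} does not occur. Moreover, a vertex $w$ that is not the class of a normal curve has $\pr{w}{-}\leq0$ on $P$. So (i) says that $D.T\geq(d-1)r$ for all normal curves $T$.

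It remains to see that (i) implies (iii). If the graph is not strongly connected, take $V_1,V_2$ as at the end of the last proof. By symmetry $\chi(V_2,V_1)=0$ as well, so $\chi(V_i,V_i)=m\chi(V_i,v)\leq0$. By Lemma \ref{hodge}(b), $V_1$ and $V_2$ have the same total slope. Hence $\chi(v,v)=0$.
\end{proof}

In the examples, $(a;b_1,\dots,b_n)$ is the class of a plane curve of degree $a$ with multiplicities $b_i$ at the blown-up points.

\begin{ex}\label{exrigid}\textbf{A rigid stable bundle of rank two.}
Let $X$ be a cubic surface and $H=-2K$, so that $N=9$. Let $\la=\Gamma/2$, where
$$\Gamma=(4;1,1,1,0,0,0)=2T+T',\qquad T=(1;0^6),\quad T'=(2;1^3,0^3).$$
A rational curve $C$ with $H-C$ effective has $-K.C=1,2,3$ or $4$. Intersecting with the twisted cubics $T$ and $T'$ gives $\Gamma.C\geq0,3,4,6$ respectively. So (P1) holds for $\la$. It holds for $\la^*$ too, since three quadratic transformations take $2\la^*=(14;5^3,6^3)$ to a permutation of $\Gamma$. Hence there is an Ulrich bundle of rank two with $c_1=(10;3^3,2^3)$. It is stable, because $N$ is odd and so there are no Ulrich line bundles. It is rigid, because $4\pr{\la}{\la}=1$.
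\end{ex}

\begin{ex}\label{exgraph}\textbf{Condition (iii) is needed.}
Let $d=1$ and $H=(4;1^8)$, so that $N=6$. Consider the normal curves
\begin{align*}
T_1&=(4;2,2,2,1,1,1,0,1), & T_3&=(3;2,1,1,1,0,1,0,0),\\
T_2&=(4;2,2,1,2,1,1,1,0), & T_4&=(3;1,2,1,1,1,0,0,0).
\end{align*}
One computes
$$\big(\pr{T_i}{T_j}\big)=\begin{pmatrix}1&-1&0&0\\-1&1&0&0\\-1&-1&1&-1\\-1&-1&-1&1\end{pmatrix}.$$
All row and column sums are nonpositive, so the class $v$ of $\bigoplus\OO(T_i)$ satisfies (i), and $\chi(v,v)=-4$. But by Lemma \ref{sub}, every U-bundle of class $v$ contains one of class $[\OO(T_1)]+[\OO(T_2)]$. So none of them is stable.
\end{ex}

\end{document}
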